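\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ipc}{\mathbf{IPC}}
\newcommand{\fat}{\mathbf{F}_{\mathbf{at}}}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\cs}{\mathsf{case}}
\newcommand{\ab}{\mathsf{abort}}
\newcommand{\ex}{\mathsf{exp}}
\newcommand{\lk}[1]{\lceil #1\rceil}
\newcommand{\on}{\mathbin{\triangleright}}
\newcommand{\onn}{\mathbin{\blacktriangleright}}
\newcommand{\ra}{\to_{a}^{*}}
\newcommand{\rb}{\to_{\beta}^{*}}
\newcommand{\rbp}{\to_{\beta}^{+}}
\newcommand{\eb}{=_{\beta\eta}}
\newcommand{\too}{\twoheadrightarrow}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{frontmatter}
\title{An exact embedding of $\ipc$ modulo commuting conversions into atomic system $\mathbf F$}
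\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Russell-Prawitz translation of formulas embeds $\ipc$ into atomic system $\mathbf F$. Esp\'\i rito Santo and Ferreira extended it to a translation of proofs that sends commuting conversions to syntactic identity and the remaining steps to possibly empty $\beta\eta$-reductions. We give a translation of proofs, over the same translation of formulas, that identifies two proofs if and only if they differ by commuting conversions and by inferences of $\bot$ from $\bot$. It simulates every $\beta$- or $\eta$-step by a non-empty reduction using $\beta$ alone, unless the two ends of the step are already equal by commuting conversions. It is full and faithful with respect to identity of proofs. It also reflects reduction: literally in the absence of conjunction, and up to one additional rule in general. Finally, we show that no translation making only these identifications can preserve normal forms, and we give a variant that does preserve them while still simulating $\beta$-steps strictly in the above sense.
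\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The second-order definitions of disjunction and absurdity interpret the Intuitionistic Propositional Calculus ($\ipc$) in system $\mathbf F$, and even in its fragment $\fat$, where only atoms may instantiate a quantifier \cite{F06,FF13}. As $\fat$ has no commuting conversions, one would like to use it as a presentation of $\ipc$ from which these conversions have been factored out. The translations of proofs in \cite{FF09,FF13,ESF20,PTP} preserve the equality generated by the usual conversions, but redex and contractum of a commuting conversion may have different images.

The best result in this direction is due to Esp\'\i rito Santo and Ferreira \cite[Theorem~1]{ESF25}. Their translation $(\cdot)^\lozenge$ satisfies $M^\lozenge=N^\lozenge$ when $M\to N$ is a commuting conversion, and $M^\lozenge\to_{\beta\eta}^*N^\lozenge$ when it is a $\beta$- or $\eta$-step. That theorem does not say what else is lost in the translation. The simulating reduction is shown to be non-empty only for head $\beta$-steps, and the detours of disjunction need $\eta$-steps in the target. Faithfulness and preservation of normal forms are raised in \cite{ESF25} as further questions.

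In this paper we define a translation $(\cdot)^\sharp$ for which these matters can be settled. Write $=_c$ for equality modulo commuting conversions, and $\equiv$ when inferences of $\bot$ from $\bot$ are also disregarded. We prove the following.
\begin{enumerate}
\item If $M\to_{\beta\eta}N$, at any position, then $M^\sharp\rbp N^\sharp$ unless $M=_cN$ (Theorem~\ref{thm:sim}). The exception is unavoidable for every translation that collapses commuting conversions, and it never arises in minimal logic.
\item $M^\sharp=N^\sharp$ if and only if $M\equiv N$ (Theorem~\ref{thm:kernel}). A small modification replaces $\equiv$ by $=_c$ (Proposition~\ref{prop:natural}).
\item For conjunction-free $M$, we have $M^\sharp\rb N^\sharp$ if and only if $M$ $\beta\eta$-reduces to $N$ modulo $\equiv$. The same holds for all proofs once the two components of a conjunction may be reduced separately (Theorem~\ref{thm:reflect}).
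\item For every sequent, the translation is a bijection between its proofs modulo $\beta$, $\eta$ and $\equiv$, and \emph{all} proofs of the translated sequent in $\fat$ modulo $\beta\eta$ (Theorem~\ref{thm:full}).
\end{enumerate}
Preservation of normal forms cannot be added to this list, whatever the translation of proofs (Proposition~\ref{prop:nogo}). It can be added to the theorem of \cite{ESF25}, together with item 4 and the $\beta$-part of item 1 (Theorem~\ref{thm:flat}).

The method is to translate a proof together with the stack of eliminations that leads from its conclusion to an atom. This is a form of Plotkin's colon translation \cite{Plo75}. Such translations were used to collapse commuting conversions by de Groote \cite{dG02}, and later in \cite{NT08,Woj08}, but over negative translations of formulas. Here the formulas are fixed in advance, and the stacks are supplied by $\eta$-expansion. The idea of shielding source redexes from administrative reduction is taken from \cite{ESF25}, although our shield is different. The demand that a translation reflect reduction follows Sabry and Wadler \cite{SW97}. At the level of provability, item 4 is the faithfulness theorem of Ferreira and Ferreira \cite{FF15}.

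Section~\ref{sec:systems} fixes the two systems and Section~\ref{sec:embedding} defines the translation. The simulation theorem is proved in Section~\ref{sec:simulation} and its converse in Section~\ref{sec:converse}. Sections~\ref{sec:full} and~\ref{sec:normal} deal with identity of proofs and with normal forms. Section~\ref{sec:discussion} examines the side conditions of the theorems, and Section~\ref{sec:final} concludes.

\section{Systems}\label{sec:systems}

The systems are those of \cite{ESF25}. All terms are in Church style and are typable by the usual rules of natural deduction; we omit most annotations. Terms that we compare have the same type in the same context, and $=$ is identity up to renaming of bound variables. The indices $i,j$ range over $\{1,2\}$.

\subsection{System $\ipc$}

Types are given by $A,B,C::=X\mid\bot\mid A\supset B\mid A\wedge B\mid A\vee B$. Terms, \emph{introductions} and \emph{frames} are given by
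\[
\begin{array}{rcl}
M,N,P,Q&::=&x\ \mid\ I\ \mid\ E[M]\\
I&::=&\lb x.M\ \mid\ \pr{M_1,M_2}\ \mid\ \inj_i(M)\\
E&::=&[\cdot]N\ \mid\ [\cdot]i\ \mid\ \cs([\cdot],x_1.P_1,x_2.P_2)\ \mid\ \ab([\cdot],C).
\end{array}
\]
We use the abbreviations $\pr{M_j}_j$ and $\cs(M,x_j.P_j)$. In $E[M]$, the term $M$ is the \emph{major premise} and the terms in $E$ are the \emph{minor premises}. The reduction rules are in Fig.~\ref{fig:rules}. The schemes $\pi$ and $\varpi$ comprise the eight commuting conversions of \cite{ESF25}.

\begin{figure}[t]\caption{Reduction rules of $\ipc$}\label{fig:rules}
\[
\begin{array}{lrcll}
(\beta_\supset)&(\lb x.P)N&\to&[N/x]P\\
(\beta_\wedge)&\pr{P_1,P_2}i&\to&P_i\\
(\beta_\vee)&\cs(\inj_i(N),x_j.P_j)&\to&[N/x_i]P_i\\[3pt]
(\eta_\supset)&\lb x.Mx&\to&M&(x\notin M)\\
(\eta_\wedge)&\pr{M1,M2}&\to&M\\
(\eta_\vee)&\cs(M,x_j.\inj_j(x_j))&\to&M\\[3pt]
(\pi)&E[\cs(M,x_j.P_j)]&\to&\cs(M,x_j.E[P_j])\\
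(\varpi)&E[\ab(M,A)]&\to&\ab(M,C)
\end{array}
\]
\end{figure}

As usual, $\to_R$ is the compatible closure of a rule $R$, and $\to_R^+$, $\to_R^*$, $=_R$ are the transitive, reflexive-transitive and equivalence closures of $\to_R$. We need three congruences:
\begin{itemize}
\item $=_c$ is generated by $\pi$ and $\varpi$;
\item $\equiv$ is generated by $=_c$ and the equation $(\eta_\bot)$: $\ab(M,\bot)=M$;
\item $\simeq$ is generated by $\equiv$, $\beta$ and $\eta$.
\end{itemize}

A \emph{stem} is a term $S=HU_1\cdots U_n$, $n\ge0$, where the \emph{head} $H$ is a variable or an introduction and each $U_k$ is a term or a projection symbol. Its \emph{components} are the terms among the $U_k$ and the immediate subterms of $H$. A \emph{spine form} is a term
\[
S,\qquad \cs(S,x_j.P_j)\qquad\text{or}\qquad\ab(S,C).
\]
It has the head and components of $S$, and the $P_j$ are its \emph{branches}. Every term $\pi\varpi$-reduces to a spine form, by induction on the term: if $M$ is a spine form, then $E[M]$ is one, or becomes one after a step at the root.

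A spine form is \emph{reducible} if its head is an introduction different from the whole term. By typing, the head is then the major premise of a $\beta$-redex, whose contraction gives the \emph{head reduct}. A term is \emph{normal} if it is $\beta\pi\varpi$-normal. Equivalently, it is a non-reducible spine form with normal components and branches.

\subsection{System $\fat$}

The types of $\fat$ are built from type variables by $\supset$, $\wedge$ and $\forall$. Its terms are
\[
t,u,v::=x\mid\lb x.t\mid tu\mid\pr{t_1,t_2}\mid ti\mid\Lb X.t\mid tX .
\]
Its rules are the $\beta$- and $\eta$-rules for $\supset$ and $\wedge$, together with $(\Lb X.t)Y\to_\beta[Y/X]t$ and $\Lb X.tX\to_\eta t$ for $X\notin t$.

We use the following standard facts \cite{GLT,CDC96,FF13}. Both $\to_\beta$ and $\to_{\beta\eta}$ preserve types and are strongly normalizing and confluent. Every term is $\beta\eta$-equal to an $\eta$-long $\beta$-normal form.

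\section{The exact embedding}\label{sec:embedding}

\subsection{The new translation}

Formulas receive the Russell-Prawitz translation. It commutes with $\supset$ and $\wedge$, and
\[
X^\sharp=X,\qquad\bot^\sharp=\forall X.X,\qquad
(A_1\vee A_2)^\sharp=\forall X.((A_1^\sharp\supset X)\wedge(A_2^\sharp\supset X))\supset X,
\]
with $X$ fresh in the last clause. This map is injective.

A \emph{stack} for a type $A$ of $\fat$ is a list $K=(U_1,\dots,U_n)$ of terms, projection symbols and type variables such that $tK:=tU_1\cdots U_n$ has an atomic type when $t:A$. That atom is the \emph{answer} of $K$. The empty stack is $\varepsilon$, and stacks are reduced entry by entry.

\begin{defn}[Expansion]
Let $\Phi$ map each stack for $A$ to a term whose type is the answer of the stack. By recursion on $A$ we define a term $\ex_A(\Phi)$ and, for $t:A$, the term $\overline t:=\ex_A(K\mapsto tK)$:
\[
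\begin{array}{rcl}
\ex_X(\Phi)&=&\Phi(\varepsilon)\\
\ex_{B\supset C}(\Phi)&=&\lb z.\ex_C(K\mapsto\Phi(\overline z,K))\\
\ex_{A_1\wedge A_2}(\Phi)&=&\pr{\ex_{A_j}(K\mapsto\Phi(j,K))}_j\\
\ex_{\forall X.B}(\Phi)&=&\Lb X.\ex_B(K\mapsto\Phi(X,K)),
\end{array}
\]
with $z$ and $X$ fresh. The stacks at which $\Phi$ is evaluated are the \emph{generic stacks} of $A$, denoted by $G$. The fresh variables in them are their \emph{parameters}.
\end{defn}

So $\overline t$ is the full $\eta$-expansion of $t$. Expansion commutes with substitution of terms and, because instantiation is atomic, with substitution of type variables. The term $\overline z$ is $\beta$-normal and has $z$ as its only free term variable. We write $\overline K$ for $K$ with all its term entries expanded.

A \emph{lock} is a redex $\lk t_X:=(\Lb Y.t)X$ with $Y$ fresh. We \emph{open} it by the $\beta$-step $\lk t_X\to t$. The subscript is usually omitted.

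\begin{defn}[Translation]\label{def:trans}
Let $M:A$ in $\ipc$, and let $K$ be a stack for $A^\sharp$ with answer $X$. The terms $M\on K$ and $M^\sharp$ are defined by recursion on $M$ in Fig.~\ref{fig:trans}.
\end{defn}

\begin{figure}[t]\caption{The translation of proof terms ($X$ is the answer of $K$)}\label{fig:trans}
\[
M^\sharp=\ex_{A^\sharp}(K\mapsto M\on K)
\]
\[
x\on K=xK\qquad\quad I\on K=\lk{I^+}_XK\qquad\quad E[M]\on K=M\on(E\star K)
\]
\[
\begin{array}{rcl}
(\lb x.P)^+&=&\lb x.P^\sharp\\
\pr{P_1,P_2}^+&=&\pr{P_1^\sharp,P_2^\sharp}\\
\inj_i(P)^+&=&\Lb Y.\lb w.w\,i\,P^\sharp\\[6pt]
([\cdot]N)\star K&=&(N^\sharp,K)\\
([\cdot]i)\star K&=&(i,K)\\
\cs([\cdot],x_j.P_j)\star K&=&(X,\pr{\lb x_j.P_j\on K}_j)\\
\ab([\cdot],C)\star K&=&(X)
\end{array}
\]
\end{figure}

A variable is \emph{fresh for} $M$ if it occurs free neither in $M$ nor in the types of the free variables of $M$. Such a variable is not free in $M^\sharp$. Parameters are always chosen fresh for the source terms under discussion.

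\begin{prop}
If $\Gamma\vdash M:A$ in $\ipc$, then $\Gamma^\sharp\vdash M^\sharp:A^\sharp$ in $\fat$.
\end{prop}
\begin{proof}
By induction on $M$, the type of $M\on K$ is the answer of $K$. For $E[M_0]$, note that $E\star K$ is a stack for the translated type of $M_0$, with the same answer as $K$. By induction on $A$, $\ex_A(\Phi)$ has type $A$.
\end{proof}

\subsection{Discussion of the translation}

The translation performs no substitution and no reduction. Every elimination is moved to the stack, a $\cs$ copies the stack into its branches, and an $\ab$ discards it. This is what will make $\pi$ and $\varpi$ disappear.

Variables are expanded: $x^\sharp=\overline x$. This removes the need for $\eta$ in the target. For instance, if $f:Y\supset X$, then $\cs(\inj_1(a),x_j.f)^\lozenge$ has the $\beta$-normal form $\lb z.fz$. This term differs from $f^\lozenge=f$, but it is $f^\sharp$. The locks record where the source has an introduction, so that $f$ and $\lb z.fz$ still have different images.

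The only generic stack of $\bot^\sharp$ is $(X)$. The only one of $(A_1\vee A_2)^\sharp$ is $(X,\overline w)$, where $\overline w=\pr{\lb x_j.w\,j\,\overline{x_j}}_j$. These stacks equal $T_A\star\varepsilon$ for the following frames of $\ipc$, in which $w:(A_1\supset X)\wedge(A_2\supset X)$:
\[
T_\bot=\ab([\cdot],X),\qquad T_{A_1\vee A_2}=\cs([\cdot],x_j.w\,j\,x_j).
\]
Hence, according as the type $A$ of $M$ is an implication, a conjunction, a disjunction or $\bot$, the term $M^\sharp$ is
\begin{equation}\label{eq:unfold}
\lb z.(Mz)^\sharp,\qquad\pr{(Mj)^\sharp}_j,\qquad\Lb X.\lb w.T_A[M]^\sharp,\qquad\Lb X.T_A[M]^\sharp .
\end{equation}

\section{The simulation theorem}\label{sec:simulation}

We first study stacks and substitution, then check each rule at the root, and finally pass to arbitrary positions.

\subsection{Preliminary results}

Call a term of $\fat$ \emph{regular} if all its subterms have types of the form $A^\sharp$, except for the function parts $\Lb Y.t$ of locks. Translations are regular, and regularity is preserved by $\beta$-reduction. In this section and the next, all terms of $\fat$ are regular.

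The types $A^\sharp$ have no vacuous quantifier, whereas the function part of a lock has one. So residuals of locks are locks, and no other lock is ever created. A $\beta$-step that does not open a lock is \emph{administrative}, written $\to_a$; it may take place inside a lock. Thus $\to_a$ is $\beta$-reduction with locks treated as an inert constructor. It is locally confluent for the usual reasons and strongly normalizing, hence confluent.

The \emph{long} terms are defined inductively. If $u,u_1,u_2$ are long, so are $\lb x.u$, $\pr{u_1,u_2}$ and $\Lb X.u$. A term $hK$ of atomic type is long if its \emph{head} $h$ is a variable or a lock $\lk u$ with $u$ long, and $K$ is a \emph{long stack}, that is, one whose term entries are long.

Long terms are $\to_a$-normal. By induction on types, $\overline x$ and the generic stacks are long. By induction on $M$, the term $M^\sharp$ is long, and so are $M\on K$ and $E\star K$ when $K$ is.

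Some terms discard their stack. We define \emph{abortive} terms inductively: $\ab(M,C)$ is abortive; $E[M]$ is abortive if $M$ is; and $\cs(M,x_j.P_j)$ is abortive if both $P_1$ and $P_2$ are.

\begin{lem}\label{lem:stack}\leavevmode
\begin{enumerate}
\item If $\theta$ substitutes only for variables fresh for $M$, then $\theta(M\on K)=M\on\theta K$.
\item Let $r\in\{a,\beta\}$. If $K\to_r^*K'$, then $M\on K\to_r^*M\on K'$. If $K\to_r^+K'$ and $M$ is not abortive, then $M\on K\to_r^+M\on K'$.
\item An abortive term contains an $\ab$ and is $=_c$ to a term $\ab(M_0,C)$.
\end{enumerate}
\end{lem}
\begin{proof}
All items are by induction on the term. Item 1 and the first part of item 2 are immediate from Fig.~\ref{fig:trans}.

For the second part of item 2, variables and introductions display $K$. If $E[M_0]$ is not abortive, then $M_0$ is not abortive, and $E$ is an application, a projection, or a $\cs$ with a non-abortive branch. In each case $E\star K\to_r^+E\star K'$, using the IH in the last one. Now apply the IH to $M_0$.

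In item 3, the second clause of the definition is handled by $\varpi$. The third is handled by $\cs(M,x_j.\ab(Q_j,C))=_c\ab(\cs(M,x_j.Q_j),C)$.
\end{proof}

\begin{lem}\label{lem:apply}
$M^\sharp K\ra M\on\overline K$. In particular, $\overline xK\ra x\overline K$.
\end{lem}
\begin{proof}
Let $G$ be the generic stack with the same projection symbols as $K$. Contract, from left to right, the redexes that the entries of $K$ form with the constructors produced by $\ex$. The result is $\theta(M\on G)$, where $\theta$ replaces each parameter of $G$ by the corresponding entry of $K$. Since $\theta G=\overline K$, Lemma~\ref{lem:stack}.1 concludes.
\end{proof}

\begin{lem}\label{lem:long}
If $u$ is long, then $\overline u\ra u$, and $[\overline x/x]u\ra u$ for every $x$. Consequently, $M^\sharp K\ra M\on K$ for every long $K$.
\end{lem}
\begin{proof}
We prove the first two claims together, by induction on $u$.

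Case $u=\lb z.u_0$. Using both parts of the IH,
\[
\overline u=\lb z.\overline{u\overline z}\ra\lb z.\overline{[\overline z/z]u_0}\ra\lb z.\overline{u_0}\ra\lb z.u_0 .
\]
Cases $u=\pr{u_j}_j$ and $u=\Lb X.u_0$. Here $\overline u\ra\pr{\overline{u_j}}_j\ra u$ and $\overline u\ra\Lb X.\overline{u_0}\ra u$, respectively. In these three cases the second claim is immediate from the IH.

Case $u=hK$. The type is atomic, so $\overline u=u$. The second claim is immediate from the IH unless $h=x$. In that case Lemma~\ref{lem:apply} and the IH for the entries of $K$ give
\[
[\overline x/x]u\ra\overline xK\ra x\overline K\ra xK .
\]

The last claim follows from Lemmas~\ref{lem:apply} and~\ref{lem:stack}.2, since $\overline K\ra K$.
\end{proof}

\begin{lem}\label{lem:subst}
If $[N^\sharp/x]K\ra K'$ and $K'$ is long, then
\[
[N^\sharp/x](M\on K)\ra([N/x]M)\on K' .
\]
Moreover, $[N^\sharp/x]M^\sharp\ra([N/x]M)^\sharp$.
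\end{lem}
\begin{proof}
By induction on $M$. For each $M$, the second claim follows from the first with $K=K'$ generic.

If $M=x$, the left side reduces to $N^\sharp K'$, and then to $N\on K'$ by Lemma~\ref{lem:long}. The case of another variable is trivial. For an introduction, use the second claim for its immediate subterms. If $M=E[M_0]$, the IH for the minor premises gives $[N^\sharp/x](E\star K)\ra([N/x]E)\star K'$. This stack is long, so the IH applies to $M_0$.
\end{proof}

\subsection{Admissible reduction rules}

\begin{lem}[Commuting conversions]\label{lem:cc}
If $M\equiv N$, then $M\on K=N\on K$ for all $K$.
\end{lem}
\begin{proof}
The function $K\mapsto M\on K$ depends on the immediate subterms of $M$ only through their own such functions. So it suffices to check the generating equations. Let $X$ be the answer of $K$. Both sides of $\pi$ give $M\on(X,\pr{\lb x_j.P_j\on(E\star K)}_j)$. Both sides of $\varpi$ give $M\on(X)$. So do both sides of $\eta_\bot$, because there $K=(X)$.
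\end{proof}

The next lemma describes what happens once the lock of an introduction has been opened.

\begin{lem}\label{lem:open}
If the stacks displayed are long and $x\notin K$, then:
\begin{enumerate}
\item $(\lb x.P)^+(u,K)\ra[u/x](P\on K)$, and $(\lb x.P)^+(\overline x,K)\ra P\on K$;
\item $\pr{P_1,P_2}^+(i,K)\ra P_i\on K$;
\item $\inj_i(P)^+(X,\pr{\lb x_j.t_j}_j)\ra[P^\sharp/x_i]t_i$, and $\inj_i(P)^+(X,\overline w)\ra w\,i\,P^\sharp$.
\end{enumerate}
\end{lem}
\begin{proof}
In items 1 and 2, one step gives $[u/x](P^\sharp K)$ and $P_i^\sharp K$ respectively, and Lemma~\ref{lem:long} applies. The first reduction in item 3 consists of four head steps. The second parts of items 1 and 3 follow from the first parts, since $[\overline x/x](P\on K)\ra P\on K$ and $\overline{P^\sharp}\ra P^\sharp$ by Lemma~\ref{lem:long}.
\end{proof}

\begin{lem}[$\beta$-rules]\label{lem:beta}
Let $M$ be a reducible spine form (for instance a $\beta$-redex) with head reduct $M'$, and let $K$ be long. Then $M\on K$ has the form $\lk vL$, with $vL\ra M'\on K$.
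\end{lem}
\begin{proof}
Moving the frames around the redex to the stack, we may assume that $M$ is the redex. With the notation of Fig.~\ref{fig:rules}, Lemma~\ref{lem:open} reduces $vL$ to
\[
[N^\sharp/x](P\on K),\qquad P_i\on K,\qquad[N^\sharp/x_i](P_i\on K)
\]
in the cases $\beta_\supset$, $\beta_\wedge$, $\beta_\vee$ respectively. In the first and last cases, conclude by Lemma~\ref{lem:subst}, since $x,x_i\notin K$.
\end{proof}

\begin{lem}[$\eta$-rules]\label{lem:eta}
Let $R\to M$ be an instance of an $\eta$-rule and let $K$ be long. Then $R\on K\rbp M\on K$, unless the rule is $\eta_\vee$ and $M$ is abortive. In that case $R=_cM$.
\end{lem}
\begin{proof}
Case $\eta_\supset$. Here $K=(u,K_0)$. After opening the head lock, we calculate:
\[
\begin{array}{rcll}
(\lb x.Mx)^+K&\ra&[u/x](M\on(\overline x,K_0))&\text{(by Lemma~\ref{lem:open})}\\
&=&M\on(\overline u,K_0)&\text{(by Lemma~\ref{lem:stack}.1)}\\
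&\ra&M\on K&\text{(by Lemmas~\ref{lem:long} and~\ref{lem:stack}.2).}
\end{array}
\]

Case $\eta_\wedge$. Here $K=(i,K_0)$, and $R\on K\rbp Mi\on K_0=M\on K$ by Lemma~\ref{lem:open}.

Case $\eta_\vee$. Here $K=(X,\pr{\lb x_j.t_j}_j)$ with the $t_j$ long. By Lemmas~\ref{lem:open} and~\ref{lem:long}, $\inj_j(x_j)\on K\rbp[\overline{x_j}/x_j]t_j\ra t_j$. Therefore
\begin{equation}\label{eq:etavee}
\cs([\cdot],x_j.\inj_j(x_j))\star K\rbp K .
\end{equation}
If $M$ is not abortive, apply Lemma~\ref{lem:stack}.2. Otherwise $M=_c\ab(M_0,C)$ for some $M_0$, and $R=_c\ab(M_0,C)$ by $\varpi$.
\end{proof}

\subsection{Proof of the simulation theorem}

\begin{thm}[Strict simulation]\label{thm:sim}\leavevmode
\begin{enumerate}
\item If $M\equiv N$, then $M^\sharp=N^\sharp$.
\item If $M\to_{\beta\eta}N$, then either $M^\sharp\rbp N^\sharp$, or else $M$ contains an $\ab$ and $M=_cN$.
\end{enumerate}
\end{thm}
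\begin{proof}
Item 1 follows from Lemma~\ref{lem:cc}. For item 2, we show by induction on the position of the redex that either the second alternative holds, or $M\on K\rbp N\on K$ for all long $K$. The latter implies $M^\sharp\rbp N^\sharp$, as every type has a generic stack.

Steps at the root are covered by Lemmas~\ref{lem:beta} and~\ref{lem:eta}. Otherwise the step is $P\to P'$ in an immediate subterm of $M$. The second alternative passes from $P$ to $M$. So assume $P\on K\rbp P'\on K$ for all long $K$, and hence $P^\sharp\rbp P'^\sharp$.

Case $M$ is an introduction. Then $M^+\rbp N^+$.

Case $M=E[P]$. Use the assumption with the stack $E\star K$.

Case $M=E[M_0]$ and $N=E'[M_0]$, with $P$ a minor premise. Then $E\star K\rbp E'\star K$. If $M_0$ is not abortive, apply Lemma~\ref{lem:stack}.2. If it is, Lemma~\ref{lem:stack}.3 and $\varpi$ give the second alternative.
\end{proof}

\section{The converse of the simulation theorem}\label{sec:converse}

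We now determine when two translations are equal, and when one reduces to the other. The first lemma says that administrative steps never put a long term out of reach.

\begin{lem}\label{lem:project}
If $t\ra t_0$ and $t\rb s$, with $t_0$ and $s$ long, then $t_0\rb s$.
\end{lem}
\begin{proof}
Write $t{\downarrow}$ for the $\to_a$-normal form of $t$. Since $t_0=t{\downarrow}$ and $s=s{\downarrow}$, it suffices to show that $t\to_\beta t'$ implies $t{\downarrow}\rb t'{\downarrow}$.

For an administrative step the two normal forms coincide. Otherwise, mark the lock that is opened, let marks be inherited by residuals, and let $e$ be the operation of opening all marked locks. It commutes with substitution, so it preserves administrative steps. Hence $t'=e(t)\ra e(t{\downarrow})$. By confluence, $t{\downarrow}\rb e(t{\downarrow})\ra t'{\downarrow}$.
\end{proof}

Let $M$ be a spine form with stem $H\vec U$. Then
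\begin{equation}\label{eq:spine}
M\on G=h\,\vec U^\sharp L,
\end{equation}
where $h$ is the variable $H$ or the lock $\lk{H^+}$, and $\vec U^\sharp$ is $\vec U$ with its terms translated. The list $L$ is $G$, $(X,\pr{\lb x_j.P_j\on G}_j)$ or $(X)$, according as $M$ is a stem, a $\cs$ or an $\ab$. By Lemma~\ref{lem:cc} it follows that, for every term $Q$,
\begin{equation}\label{eq:head}
\text{the head of $Q\on G$ is not a parameter of $G$.}
\end{equation}

The \emph{weight} of $M$ is the pair formed by the length of the longest $\beta$-reduction from $M^\sharp$ and the size of $M^\sharp$. Weights are ordered lexicographically, and are invariant under $\equiv$. A term $P$ has smaller weight than $M$ if $M^\sharp\rbp P^\sharp$, or if $P^\sharp$ is a proper subterm of $M^\sharp$. The latter holds for the components of a spine form. Its branches $P_j$ also have smaller weight, because $P_j^\sharp$ results from $M^\sharp$ by replacing each $M\on G$ with its proper subterm $P_j\on G$.

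\begin{lem}\label{lem:match}
Let $M,N:A$ be spine forms with stems $S,S'$. Suppose that, for every generic $G$, there is a reduction $M\on G\rb N\on G$ that does not open a lock at the head. Then $S$ and $S'$ have the same type, and $S'$ results from $S$ by replacing each component $P$ with some $Q$ such that $P^\sharp\rb Q^\sharp$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $M=S$ and $N=S'$;
\item[(ii)] $S,S':\bot$, $M\equiv\ab(S,A)$ and $N\equiv\ab(S',A)$;
\item[(iii)] $M=\cs(S,x_j.P_j)$, $N=\cs(S',x_j.Q_j)$ and $P_j^\sharp\rb Q_j^\sharp$;
\item[(iv)] $M=\cs(S,x_j.P_j)$, $N=S'$ and $P_j\on(X,\overline w)\rb w\,j\,x_j^\sharp$.
\end{enumerate}
If $M^\sharp=N^\sharp$, then (iv) does not occur, and $\rb$ may be replaced by $=$ throughout.
\end{lem}
\begin{proof}
Let $S=H\vec U$ and $S'=H'\vec V$, and write both sides as in (\ref{eq:spine}):
\[
h\,\vec U^\sharp L\rb h'\,\vec V^\sharp L' .
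\]
All steps take place inside the head or inside an entry. So the two lists have the same length and reduce entry by entry. Either $H$ and $H'$ are the same variable, or they are introductions with $H^+\rb H'^+$. In the latter case they have the same type, by injectivity of the translation of formulas. Inspection of $(\cdot)^+$ then shows that they have the same constructor, and that their immediate subterms are related as claimed.

Suppose $\vec U$ and $\vec V$ have different lengths. The shorter stem has the type of a proper initial part of the longer one, that is, an implication or a conjunction. So the shorter stem is the whole spine form, and its type is $A$. For every $G$, the next entry of the longer stem is then matched with the first entry of $G$. If $A$ is a conjunction, this fails for a $G$ that begins with the other projection. If $A$ is an implication, a term $P^\sharp$ is matched with $\overline z$, where $z$ is a parameter. This also fails: $\overline z$ is normal and contains $z$, while no reduct of $P^\sharp$ contains $z$.

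Hence the lengths agree, which gives the claim about $S$ and $S'$. If their type is neither $\bot$ nor a disjunction, we have (i). If it is $\bot$, we have (ii), using $\eta_\bot$ when $M=S$ or $N=S'$. If it is a disjunction, each of $M,N$ is its own stem or a $\cs$. Comparing $L$ with $L'$ gives (i), (iii) or (iv), except when $M=S$ and $N=\cs(S',x_j.Q_j)$. That would require $w\,j\,\overline{x_j}\rb Q_j\on G$, contrary to (\ref{eq:head}).

If $M^\sharp=N^\sharp$, run the argument with empty reductions. Then (iv) also contradicts (\ref{eq:head}).
\end{proof}

\begin{thm}[Exactness]\label{thm:kernel}
$M^\sharp=N^\sharp$ if and only if $M\equiv N$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:sim}. The other is by induction on the weight of $M$. We may assume that $M$ and $N$ are spine forms. By Lemma~\ref{lem:match} and the IH, corresponding components and branches are related by $\equiv$. Each of (i), (ii) and (iii) then gives $M\equiv N$.
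\end{proof}

Let $\too$ be $\beta\eta$-reduction modulo $\equiv$, that is, the transitive closure of the union of $\to_{\beta\eta}$ and $\equiv$. Call a type \emph{branching} if it has the form $B_1\supset\cdots\supset B_n\supset(C_1\wedge C_2)$, with $n\ge0$. Let $\Rightarrow$ be the least compatible preorder that contains $\too$ and is closed under the rule
\[
\frac{M\vec z\,1\Rightarrow N\vec z\,1\qquad M\vec z\,2\Rightarrow N\vec z\,2}{M\Rightarrow N}\ (\mathit{split})
\]
where $M,N$ have such a type and $\vec z=z_1,\dots,z_n$ are distinct and fresh.

\begin{thm}[Reflection of reduction]\label{thm:reflect}
$M^\sharp\rb N^\sharp$ if and only if $M\Rightarrow N$. If $\wedge$ does not occur in the type of any subterm of $M$, these conditions are equivalent to $M\too N$.
\end{thm}
\begin{proof}
\emph{If.} The relation $M^\sharp\rb N^\sharp$ is a preorder. It contains $\too$ by Theorem~\ref{thm:sim}, and is closed under $(\mathit{split})$ by (\ref{eq:unfold}). If it holds and $K$ is long, Lemma~\ref{lem:long} gives $M^\sharp K\ra M\on K$ and $M^\sharp K\rb N\on K$. So $M\on K\rb N\on K$ by Lemma~\ref{lem:project}. Compatibility now follows from Fig.~\ref{fig:trans} and Lemma~\ref{lem:stack}.2.

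\emph{Only if.} We prove two statements together, by induction on the weight of $M:A$.
\begin{enumerate}
\item[(a)] If $M^\sharp\rb N^\sharp$, then $M\Rightarrow N$.
\item[(b)] If $A$ is a disjunction and $M\on(X,\overline w)\rb w\,i\,Q^\sharp$, with $X,w$ fresh for $M$ and $Q$, then $M\Rightarrow\inj_i(Q)$.
\end{enumerate}

If $A$ is branching, only (a) applies. By (\ref{eq:unfold}), $M^\sharp=\lb\vec z.\pr{(M\vec z\,j)^\sharp}_j$, and likewise for $N$. So $(M\vec z\,j)^\sharp\rb(N\vec z\,j)^\sharp$, and the IH and $(\mathit{split})$ conclude.

Otherwise $A^\sharp$ has a single generic stack $G$, and $M^\sharp$ is $M\on G$ under a prefix of abstractions. We may assume that $M$ and $N$ are spine forms. We are given a reduction $M\on G\rb s$, where the long term $s$ is $N\on G$ in (a) and $w\,i\,Q^\sharp$ in (b).

Suppose first that it does not open a lock at the head. By (\ref{eq:head}) we are in (a), so Lemma~\ref{lem:match} applies. The IH for the components gives $S\Rightarrow S'$. This settles (i) and (ii), and (iii) follows with the IH for the branches. In (iv), part (b) of the IH gives $P_j\Rightarrow\inj_j(x_j)$, so
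\[
M\Rightarrow\cs(S',x_j.\inj_j(x_j))\to_\eta S'=N .
\]

Suppose now that $M\on G=\lk vL$ and the head lock is opened at some point. The earlier steps are inside $v$ and $L$, so $vL\rb s$. As $A$ is not a conjunction, there are three cases.

Case $M$ is reducible, with head reduct $M'$. By Lemmas~\ref{lem:beta} and~\ref{lem:project}, $M'\on G\rb s$. Since $M^\sharp\rbp M'^\sharp$, the IH applies to $M'$, and $M\to_\beta M'$.

Case $M=\lb z.P$ and $G=(\overline z,G_0)$. We are in (a). By Lemmas~\ref{lem:open} and~\ref{lem:project}, $P\on G_0\rb N\on G=Nz\on G_0$. Thus $P^\sharp\rb(Nz)^\sharp$, and the IH gives $M\Rightarrow\lb z.Nz\to_\eta N$.

Case $M=\inj_k(P)$ and $G=(X,\overline w)$. By Lemmas~\ref{lem:open} and~\ref{lem:project}, $w\,k\,P^\sharp\rb s$. By (\ref{eq:head}) we are in (b), so $k=i$ and $P^\sharp\rb Q^\sharp$. The IH gives $M\Rightarrow\inj_i(Q)$.

For the last assertion, the hypothesis on $M$ passes to subterms and to $\beta\pi\varpi$-reducts. So the branching case is never met, and the induction proves (a) and (b) with $\too$ in place of $\Rightarrow$.
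\end{proof}

\section{Faithfulness and fullness}\label{sec:full}

A proof of $(A_1\vee A_2)^\sharp$ derives a fresh atom $X$ from $(A_1^\sharp\supset X)\wedge(A_2^\sharp\supset X)$. We show that, in $\ipc$, every normal derivation of this kind factors through the disjunction. The lemma is a syntactic counterpart of the naturality conditions studied in \cite{PTP}.

\begin{lem}\label{lem:factor}
Let $A$ be $A_1\vee A_2$ or $\bot$. Let $\Delta$ be $\{w:(A_1\supset X)\wedge(A_2\supset X)\}$ or empty, respectively, where $X$ occurs neither in $\Gamma$ nor in $A$. If $\Gamma,\Delta\vdash P:X$ and $P$ is normal, then $P\simeq T_A[M]$ for a normal $M$ such that $\Gamma\vdash M:A$ and $X\notin M$.
\end{lem}
\begin{proof}
First we show that a normal $Q$ with $\Gamma,\Delta\vdash Q:C$ and $X\notin C$ contains neither $w$ nor $X$. We use induction on $Q$, for all $\Gamma$ without $X$. The type of a stem with head $w$ contains $X$ and is neither a disjunction nor $\bot$, so $w$ is not the head of $Q$. Thus $Q$ is an introduction or has its head in $\Gamma$. In both cases its components, its branches and the variables bound over them have types without $X$, and the IH applies.

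Now we use induction on $P$, again for all $\Gamma$. If the head of $P$ is $w$, then $P=w\,i\,Q$ with $Q:A_i$. Take $M=\inj_i(Q)$ and use $\beta_\vee$. Otherwise the stem $S$ of $P$ has its head in $\Gamma$, so its type does not contain $X$, and $S$ contains neither $w$ nor $X$. If $P=\ab(S,X)$, take $M=\ab(S,A)$ and use $\varpi$. If $P=\cs(S,x_j.P_j)$, the IH gives $P_j\simeq T_A[M_j]$. Take $M=\cs(S,x_j.M_j)$ and use $\pi$.
\end{proof}

\begin{thm}[Faithfulness and fullness]\label{thm:full}\leavevmode
\begin{enumerate}
\item The conditions $M\simeq N$, $M^\sharp=_\beta N^\sharp$ and $M^\sharp\eb N^\sharp$ are equivalent.
\item If $\Gamma^\sharp\vdash t:A^\sharp$ in $\fat$, then $t\eb M^\sharp$ for some normal $M$ with $\Gamma\vdash M:A$.
\end{enumerate}
\end{thm}
\begin{proof}
1. By Theorem~\ref{thm:sim}, it remains to derive $M\simeq N$ from $M^\sharp\eb N^\sharp$. We use induction on the size of the $\beta$-normal form of $M^\sharp$. Let $A$ be the type of $M$.

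Case $A$ is an implication or a conjunction. By (\ref{eq:unfold}) and the IH, $Mz\simeq Nz$, or $Mj\simeq Nj$ for both $j$. Conclude by $\eta$.

Case $A$ is a disjunction or $\bot$. By (\ref{eq:unfold}) and the IH, $T_A[M]\simeq T_A[N]$. In $\ipc$, the relation $\simeq$ is closed under substitution of arbitrary types and terms. Substitute $A$ for $X$ and, for a disjunction, $\pr{\lb x_j.\inj_j(x_j)}_j$ for $w$. Then $\beta$ and $\eta_\vee$, or $\eta_\bot$, give $M\simeq N$.

Case $A$ is atomic. Alternately pass to a spine form and take the head reduct, for as long as possible. This terminates by Lemma~\ref{lem:beta} and strong normalization of $\fat$, and it does not change the $\beta$-normal form of the translation. So we may assume that $M$ and $N$ are spine forms headed by variables. Their translations are given by (\ref{eq:spine}) with $G=\varepsilon$. By confluence, they have the same head, and their stacks are $\beta\eta$-equal entry by entry. In each stack, $L$ is the part that starts at the first type variable, if there is one. So $M$ and $N$ have the same shape, and corresponding components and branches have $\beta\eta$-equal translations. The IH applies to these.

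2. We may assume that $t$ is $\eta$-long and $\beta$-normal, and we use induction on $t$.

If $t=\lb z.t_0$ or $t=\pr{t_j}_j$, take $M=\lb z.M_0$ or $M=\pr{M_j}_j$, with the subterms given by the IH. Then $M^\sharp\eb t$ by (\ref{eq:unfold}) and item 1.

If $A$ is a disjunction or $\bot$, then $t$ is $\Lb X.\lb w.t_0$ or $\Lb X.t_0$, where $(\Gamma,\Delta)^\sharp\vdash t_0:X$ and $\Delta$ is as in Lemma~\ref{lem:factor}. The IH gives a normal $P$ with $t_0\eb P^\sharp$, and the lemma gives $M$ with $P\simeq T_A[M]$. Again $M^\sharp\eb t$ by (\ref{eq:unfold}) and item 1.

If $A=X$, then $t=xK$. Following the type of $x$, the stack $K$ consists of projections and arguments of translated types, followed by $\varepsilon$, $(X,\pr{\lb x_j.t_j}_j)$ or $(X)$. Apply the IH to the arguments and to the $t_j$, and form the corresponding stem, $\cs$ or $\ab$. Conclude by (\ref{eq:spine}).
\end{proof}

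\section{Special treatment of normal forms}\label{sec:normal}

The image of a normal proof may contain locks. Some such redexes are the price of Theorems~\ref{thm:sim} and~\ref{thm:kernel}.

\begin{prop}\label{prop:nogo}
Let $(\cdot)^\dagger$ be any map that sends proofs of $\Gamma\vdash A$ to proofs of $\Gamma^\sharp\vdash A^\sharp$ in $\fat$, and $\beta\eta\pi\varpi$-normal proofs to $\beta$-normal ones. Then it identifies two proofs not related by $\equiv$. If it collapses commuting conversions, it also collapses an $\eta$-step whose ends are not related by $\equiv$.
\end{prop}
\begin{proof}
Consider the sequent $k:\bot\vdash Y\supset X$, with $X\ne Y$, and its $\beta\eta\pi\varpi$-normal proofs $M_1=\ab(k,Y\supset X)$ and $M_2=\lb y.\ab(k,X)$. We have $M_1\not\equiv M_2$, because $M_2^\sharp$ contains a lock and $M_1^\sharp$ does not.

In $\fat$, the only terms obtained by eliminations from $k:\forall X.X$ and $y:Y$ are $k$, $kZ$ and $y$. So $\lb y.kX$ is the only $\beta$-normal proof of the translated sequent, and $M_1^\dagger=M_2^\dagger$. Finally, $\lb y.M_1y$ reduces to $M_2$ by $\varpi$ and to $M_1$ by $\eta$.
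\end{proof}

We now define a translation $(\cdot)^\flat$ that preserves normal forms. It agrees with $(\cdot)^\sharp$ wherever the source has a head redex, and omits the locks elsewhere. For this it carries two stacks for the same type and with the same answer, and the head of the term chooses between them.

\begin{defn}
For $M:A$ we put $M^\flat=\ex_{A^\sharp}(G\mapsto M\onn G)$. The terms $M\on(K|K')$ and, for generic $G$, $M\onn G$ are defined by recursion on $M$:
\[
\begin{array}{rcl}
x\on(K|K')&=&xK'\\
I\on(K|K')&=&I\on K\\
E[M]\on(K|K')&=&M\on(E\star K\,|\,E\star(K|K'))\\[5pt]
x\onn G&=&xG\\
(\lb z.P)\onn(\overline z,G)&=&P\onn G\\
\pr{P_1,P_2}\onn(i,G)&=&P_i\onn G\\
\inj_i(P)\onn(X,\overline w)&=&w\,i\,P^\flat\\
E[M]\onn G&=&M\on(E\star G\,|\,E\circ G).
\end{array}
\]
For the four kinds of frame, $E\star(K|K')$ is respectively
\[
(N^\flat,K'),\qquad(i,K'),\qquad(X,\pr{\lb x_j.P_j\on(K|K')}_j),\qquad(X),
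\]
where $X$ is the answer. The stack $E\circ G$ is $(X,\pr{\lb x_j.P_j\onn G}_j)$ if $E$ is a $\cs$, and $E\star(G|G)$ otherwise.
\end{defn}

\begin{lem}\label{lem:flat}\leavevmode
\begin{enumerate}
\item If $K\rb L$ and $K'\rb L'$, then $M\on(K|K')\rb M\on(L|L')$. The reduction is non-empty if both given reductions are non-empty and $M$ is not abortive.
\item If $K\rb K'$, then $M\on K\rb M\on(K|K')$. Also $M\on(G|G)\rb M\onn G$, and hence $M^\sharp\rb M^\flat$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By induction on $M$. Variables and introductions display one of the stacks. For $E[M_0]$, both new stacks reduce, by Lemma~\ref{lem:stack}.2 and the IH for the branches. Under the additional hypotheses, $E$ is an application, a projection, or a $\cs$ with a non-abortive branch, so both reductions are non-empty. Apply the IH to $M_0$.

2. By simultaneous induction on $M$. Variables are trivial. For $E[M_0]$, the IH for the minor premises gives $E\star K\rb E\star(K|K')$ and $E\star(G|G)\rb E\circ G$. The first claim follows by the IH for $M_0$, and the second by item 1. For an introduction $I$, the first claim is trivial. For the second, open the lock of $I\on G$. Lemma~\ref{lem:open} leads to $P\on G_0$, $P_i\on G_0$ or $w\,i\,P^\sharp$, where $G_0$ is the tail of $G$, and the IH leads from there to $I\onn G$.
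\end{proof}

In particular, $(\cdot)^\flat$ preserves typing and satisfies Theorem~\ref{thm:full}.

\begin{thm}[Simulation with preservation of normal forms]\label{thm:flat}\leavevmode
\begin{enumerate}
\item If $M=_cN$, then $M^\flat=N^\flat$.
\item If $M\to_{\beta\eta}N$, then $M^\flat\rb N^\flat$. If $M\to_\beta N$ and $M\ne_cN$, then $M^\flat\rbp N^\flat$.
\item $M^\flat$ is $\beta$-normal if and only if $M$ is $=_c$ to a normal term.
\end{enumerate}
\end{thm}
\begin{proof}
Call the terms $M\on(K|K')$ and $M\onn G$ the \emph{values} of $M$.

1. As in Lemma~\ref{lem:cc}, it suffices to show that the two sides of $\pi$ and of $\varpi$ have the same values. Fix $E$, and fix either $(K|K')$ or $G$, putting $K=G$ in the second case. There is a pair $\kappa=(E\star K|L)$ such that the value of $E[P]$ is $P\on\kappa$ for every $P$. Both sides of $\pi$ then have the value
\[
M\on\bigl(X,\pr{\lb x_j.P_j\on(E\star K)}_j\ \big|\ X,\pr{\lb x_j.P_j\on\kappa}_j\bigr),
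\]
and both sides of $\varpi$ have the value $M\on(X|X)$.

2. Call $(K|K')$ \emph{good} if $K$ is long and $K\rb K'$. By the proof of Lemma~\ref{lem:flat}, the pairs that a frame produces from a good pair or from a generic stack are good. We show by induction on the position of the redex that
\[
M\on(K|K')\rb N\on(K|K')\qquad\text{and}\qquad M\onn G\rb N\onn G
\]
for all good pairs and all generic $G$. In the \emph{strict case}, where $M\to_\beta N$ and $M\ne_cN$, we also show that the first reduction is always non-empty and that the second is non-empty for some $G$.

Case $\beta$ at the root. The values of $M$ are $M\on K$ and $M\on G$. Apply Lemma~\ref{lem:beta} and then Lemma~\ref{lem:flat}.2.

Case $\eta_\supset$ or $\eta_\wedge$ at the root. The values of $M$ are $M\on K$ and $N\on(G|G)$. Apply Lemmas~\ref{lem:eta} and~\ref{lem:flat}.2.

Case $\eta_\vee$ at the root, with $M=E[N]$. The values of $M$ are $N\on(E\star K|E\star K)$ and $N\on(E\star G|G)$. Apply (\ref{eq:etavee}), $K\rb K'$ and Lemma~\ref{lem:flat}.

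In the remaining cases the step is $P\to P'$ in an immediate subterm, and in the strict case $P\ne_cP'$.

Case $M$ is an introduction. The first reduction comes from Theorem~\ref{thm:sim} for $P$, and the second from the IH. For strictness in a pair, choose $G$ starting with the projection that selects $P$.

Case $P$ is the major premise. Apply the IH to the good pair produced by the frame.

Case $P$ is a minor premise. The first stack produced by the frame reduces by the proof of Theorem~\ref{thm:sim}, and the second by the IH. In the strict case both reductions are non-empty (for a suitable $G$, if we are computing $M\onn G$). In that case the major premise is not abortive, since otherwise $M=_cN$. Apply Lemma~\ref{lem:flat}.1.

3. Let $M$ be a spine form. If it is reducible, then $M\onn G=M\on G$ contains a lock. If it is an introduction, then $M^\flat$ is $\lb z.P^\flat$, $\pr{P_j^\flat}_j$ or $\Lb X.\lb w.w\,i\,P^\flat$. If its stem is $x\vec U$, then $M\onn G=x\vec U^\flat L$, where $L$ is $G$, $(X,\pr{\lb x_j.P_j\onn G}_j)$ or $(X)$.

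Thus $M^\flat$ is $\beta$-normal exactly when $M$ is not reducible and the translations of its components and branches are $\beta$-normal. When $M$ is not reducible, those translations are smaller than $M^\flat$. Both directions now follow by induction on the size of $M^\flat$, using item 1.
\end{proof}

\section{Discussion}\label{sec:discussion}

The rule $(\mathit{split})$ cannot be dropped from Theorem~\ref{thm:reflect}. Take variables $a,c:X$ and $f,g:X\wedge X$, and let
\[
N=\cs(\inj_1(a),x.f,y.g),\qquad M=\cs(\inj_1(a),x.\pr{f1,N2},y.\pr{g1,c}).
\]
Then $M1\too N1$ by projecting in the branches, and $M2\too N2$ by contracting the outer redex first. So $M^\sharp\rb N^\sharp$. Up to $\equiv$, however, the reducts of $M$ are the terms $P$ and $\cs(\inj_1(a),x.P,y.\pr{g1,c})$, where $P$ is $\pr{f1,N2}$, $\pr{f1,f2}$ or $f$. None of them is $\equiv N$. The same example applies to $(\cdot)^\lozenge$, which also translates a $\cs$ of conjunctive type as the pair of the translations of its projections.

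The equation $\eta_\bot$ cannot be dropped from Theorem~\ref{thm:full}, for any translation of proofs. The $\beta$-normal proofs of $k:\bot^\sharp\vdash\bot^\sharp$ are $k$ and $\Lb X.kX$, so all its proofs are $\beta\eta$-equal. Yet $k$ and $\ab(k,\bot)$ are not equal by the rules of Fig.~\ref{fig:rules}. To see this, interpret types as pointed sets. Use products and full function spaces, pointed componentwise, for $\wedge$ and $\supset$; disjoint unions with a new base point for $\vee$; and a two-element set for $\bot$. Let $\ab$ always return the base point, and let $\cs$ send the base point to the base point. Every frame then preserves base points, and all the rules of Fig.~\ref{fig:rules} hold. But $\eta_\bot$ fails.

At the level of syntactic identity, on the other hand, $\eta_\bot$ can be dispensed with.

\begin{prop}\label{prop:natural}
There is a translation $(\cdot)^\natural$ satisfying Theorem~\ref{thm:sim}.2 and Theorem~\ref{thm:full}, such that $M^\natural=N^\natural$ if and only if $M=_cN$.
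\end{prop}
\begin{proof}
Allow a stack whose last entry is a type variable to carry a flag, and flag all generic stacks of this kind. Let $E\star K$ inherit the flag of $K$ if $E$ is an application or a projection, and be unflagged otherwise. Modify Fig.~\ref{fig:trans} by enclosing $xK$ and $\lk{I^+}K$ in one more lock when $K$ is flagged.

Translations are still long. Opening the new locks gives $M^\natural\rb M^\sharp$, whence Theorem~\ref{thm:full}, and in particular $x^\natural\rb\overline x$. By induction on $M$, removing the flag of $K$ amounts to opening some locks in $M\on K$. So Lemmas~\ref{lem:apply} and~\ref{lem:long} give $M^\natural K\rb M\on K$ for every long $K$, flagged or not. The remaining calculations of Section~\ref{sec:simulation} hold with $\rb$ for $\ra$, after two adjustments: a new lock at the head is opened first where necessary, and $x^\natural\rb\overline x$ replaces $x^\sharp=\overline x$. The proof of Lemma~\ref{lem:cc} is unchanged for $\pi$ and $\varpi$.

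Suppose $M^\natural=N^\natural$ for spine forms $M,N$. The new locks are the only ones with atomic body. So such a lock encloses both or neither of $M\on G$ and $N\on G$, and after removing it we argue as in Lemma~\ref{lem:match}. In case (ii), a stem of type $\bot$ has the new lock and an $\ab$ does not. So $M$ and $N$ are both stems or both of the form $\ab(\cdot,A)$, and the proof of Theorem~\ref{thm:kernel} no longer uses $\eta_\bot$.
\end{proof}

Theorem~\ref{thm:full} also answers the question of faithfulness for $(\cdot)^\lozenge$ itself. Up to $\beta\eta$, that translation is homomorphic on the constructors for $\supset$ and $\wedge$, and treats injections as $(\cdot)^+$ does. Its remaining clauses \cite[Definition~3]{ESF25} give, by induction on the type of the conclusion,
\[
\cs(M,x_j.P_j)^\lozenge K=_\beta M^\lozenge X\pr{\lb x_j.P_j^\lozenge K}_j,\qquad\ab(M,C)^\lozenge K=_\beta M^\lozenge X,
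\]
where $X$ is the answer of $K$. By induction on $M$ we get $M\on K\eb M^\lozenge K$ and $M^\sharp\eb M^\lozenge$. Hence $(\cdot)^\lozenge$ is full and faithful from $\simeq$ to $\eb$.

\section{Final remarks}\label{sec:final}

On translated sequents, the proofs of $\fat$ modulo $\beta\eta$ are exactly the proofs of $\ipc$ modulo $\simeq$. It was known that the embeddings into $\fat$ do not validate the general $\eta$-rule for disjunction up to $\beta\eta$ \cite{PTP}, although they do so up to contextual equivalence \cite{PT21}. Theorem~\ref{thm:full} says which equations they do validate.

One point remains open. In the presence of conjunction we have characterized the reduction reflected by $(\cdot)^\sharp$, but it is strictly larger than $\too$. We do not know whether another translation, defined by recursion on proofs, reflects exactly $\too$ on the whole of $\ipc$. By the example in Section~\ref{sec:discussion}, it could not translate a $\cs$ of conjunctive type as the pair of the translations of its projections.

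\end{document}
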